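\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Per}{\mathscr{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\Ed}{\mathsf{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dHn}{\,{\rm d}\mathcal H^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\hom}{\mathrm{hom}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
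\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gradient damage models without restrictions on the scales]{Gradient damage models for periodic and random materials without restrictions on the scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of Ambrosio-Tortorelli functionals with damage length $\e$ and with measurable coefficients, periodic or random, oscillating on a scale $\delta$. For $\delta\ll\e$ we show that the homogenised toughness is attained however slowly $\delta/\e$ vanishes, and for every residual stiffness $o(\e)$. This holds for periodic materials and, in dimension at least two, for random materials with a finite range of dependence. We also prove that the effective toughness is a nondecreasing function of $\ell=\lim\e/\delta$. In the periodic case it approaches its limit as $\ell\to+\infty$ at the rate $\ell^{-1}$ in general and $\ell^{-2}$ for uniformly convex integrands, and both rates are optimal.
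\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords:} gradient damage model, periodic and stochastic homogenisation, $\Gamma$-convergence, effective toughness, percolation, convergence rates.

\medskip
\noindent\textbf{MSC 2020:} 49J45, 49Q20, 74Q05, 60K35.}

\section{Introduction}

Gradient damage models record the loss of stiffness of an elastic body $A\subset\R^n$ by means of a phase field $v\colon A\to[0,1]$, which equals $1$ where the material is intact and $0$ where it is broken. If the body has a microstructure of size $\delta_\e$, the energy of $v$ and of a deformation $u\colon A\to\R^m$ takes the form
\begin{equation}\label{F}
\F_\e(u,v,A)=\int_A(v^2+\eta_\e)f\Big(\frac{x}{\delta_\e},\nabla u\Big)\dd x+\int_A\bigg(\frac{(1-v)^2}{\e}+\e h\Big(\frac{x}{\delta_\e},\nabla v\Big)\bigg)\dd x .
\end{equation}
Here $f$ and $h$ have quadratic growth, $\e$ is the width of the damaged zones, and $\eta_\e\ll\e$ is a residual stiffness. In the absence of oscillations these functionals converge to a brittle fracture energy \cite{AT,Foc}. The condition $\eta_\e\ll\e$ delimits the brittle regime, since $\eta_\e\sim\e$ leads to cohesive energies \cite{DMI}.

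Bach, Marziani, and Zeppieri \cite{BMZ} proved a compactness theorem for a large class of such functionals with $\eta_\e=0$, and a stochastic homogenisation theorem for $\delta_\e=\e$ (see \cite{CFZ} for bulk terms with linear growth). The interaction of the two scales was then analysed by Bach, Esposito, Marziani, and Zeppieri \cite{BEMZ}; see also \cite{BEMZ1} for $n=1$. For periodic $f$ and $h$ they obtained the $\Gamma$-limit
\[
\int_Af_\hom(\nabla u)\dd x+\int_{S_u\cap A}g^\ell_\hom(\nu_u)\dHn,\qquad \ell=\lim_{\e\to0}\frac{\e}{\delta_\e}\in[0,+\infty],
\]
under an additional hypothesis in each extreme regime. For $\ell=0$ the function $h$ has to be Lipschitz in $x$, which excludes composites. For $\ell=+\infty$, where $g_\hom^\infty=2\sqrt{h_\hom}$, the three parameters have to satisfy
\begin{equation}\label{old}
\eta_\e\simeq\delta_\e\simeq\e^\alpha\quad\text{for some }\alpha>1 .
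\end{equation}
Whether \eqref{old} is needed was left open in \cite{BEMZ}.

More is known about the regime $\delta_\e\ll\e$ for phase-transition energies. In periodic media the condition $\delta_\e\ll\e^{3/2}$ of Ansini, Braides, and Chiad\`o Piat \cite{ABC} was removed in \cite{CFG} for oscillating potentials, and by Morfe and Wagner \cite{MW1} for quadratic gradient terms. In random media the interface can exploit atypical regions. For the random checkerboard, homogenisation is proved in \cite{MW1} under the condition
\begin{equation}\label{log}
\delta_\e|\log\e|^{1/n}\ll\e .
\end{equation}
In \cite{MW2} the same authors show that \eqref{log} is sharp for $n=1$, and state the expectation that the logarithm can be removed for $n\ge2$.

In this paper we remove both hypotheses of \cite{BEMZ} and extend its main theorem to random materials (Theorem \ref{thm:main}). For $\ell<+\infty$ the coefficients only have to be measurable, stationary, and ergodic. For $\ell=+\infty$ and $n\geq 2$ we ask that $h$ have a finite range of dependence, which includes periodic media and random checkerboards. No condition like \eqref{old} or \eqref{log} is imposed. Thus the analogue of the expectation in \cite{MW2} is true for the damage model.

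We then describe how the regimes fit together (Theorem \ref{thm:ell}). The function $\ell\mapsto g^\ell_\hom(\nu)$ is nondecreasing: at a fixed damage length, refining the microstructure never lowers the effective toughness. In the periodic case $g_\hom^\infty-g_\hom^\ell$ is $O(\ell^{-1})$, and it is $O(\ell^{-2})$ if $h$ is uniformly convex. Neither exponent can be improved.

Let us explain the method. We first give $v$ a sign according to the side of the crack. This turns the surface term into a Modica-Mortola functional with potential $(1-|z|)^2$ and eliminates both $u$ and $\eta_\e$. The energy density of the optimal profile is the Laplace density $e^{-2|t|}$, which is known to be a mixture of translates of any narrower Laplace density \cite{KKP}. It follows that the energy of any phase field is an average of the energies of thinner ones. This gives the monotonicity, and reduces the extreme regimes to the computation of the limits of $g^\ell_\hom$ as $\ell\to0$ and $\ell\to+\infty$.

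For the second limit we cut space into cells of size $\e$, as in \cite{MW1}, but we do not require all of them to be close to homogenised. The cells are generated by $n$ almost parallel vectors, so that the energy controls a nearest-neighbour discrete perimeter with an almost sharp constant. A Peierls argument then shows that the bad cells carry a small fraction of this perimeter. The periodic rates come from a calibration by the flux of the corrector. In the uniformly convex case the first-order errors on the two sides of the crack cancel.

\subsection{Outline of the paper}
Section \ref{sec:setting} contains the assumptions and the results that we quote. The two theorems are stated in Section \ref{sec:main}. In Section \ref{sec:abstract} we reduce the problem to a scalar one and prove the comparison principle. Sections \ref{sec:larger}, \ref{sec:same}, and \ref{sec:finer} treat $\ell=0$, $\ell\in(0,+\infty)$, and $\ell=+\infty$. The rates are proved in Section \ref{sec:rates}, using some estimates on the corrector collected in the Appendix.

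\section{Setting of the problem and known results}\label{sec:setting}

\subsection{Notation}
We mostly follow \cite{BEMZ}, and we refer to \cite{AFP} for $GSBV$ functions and sets of finite perimeter.
\begin{enumerate}[label=(\alph*)]
\item $n\ge2$ and $m\ge1$ are integers, and $\A$ is the family of bounded open Lipschitz subsets of $\R^n$.
\item $Q=(-\frac12,\frac12)^n$, $Q_r(x)=x+rQ$, $Q_r=rQ$, and $Q_r^\nu=R_\nu Q_r$. Here $R_\nu$ is orthogonal, $R_\nu e_n=\nu$, and $R_\nu$ has rational entries if $\nu\in\Sph^{n-1}\cap\Q^n$.
\item Periodic means $\Z^n$-periodic, and $\langle\cdot\rangle$ is the mean over $Q$.
\item $T(t)=\max\{-1,\min\{t,1\}\}$, $\sgn0=1$, and $z_E=2\chi_E-1$ for $E\subset\R^n$.
\item $q(t)=\sgn(t)(1-e^{-|t|})$, so that $q'=1-|q|=e^{-|t|}$.
\item $\Phi(z)=\int_0^z2(1-|t|)\dd t$, so that $\Phi(\pm1)=\pm1$.
\item We fix ${\rm u},{\rm v}\in C^1(\R)$ with $0\le{\rm v}\le1$, ${\rm v}{\rm u}'=0$, and $({\rm u},{\rm v})=(\chi_{(0,+\infty)},1)$ outside $[-1,1]$.
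\end{enumerate}
The value of the constant $C$ may change at each occurrence.

\subsection{Setting of the problem}
Let $(\Omega,\mathcal T,\mathbb P)$ be a complete probability space with an ergodic group $(\tau_j)_{j\in\Z^n}$ of measure-preserving maps. Let $f(\omega,x,\xi)$ and $h(\omega,x,p)$ be jointly measurable in $\omega\in\Omega$ and in the Borel variables $x,p\in\R^n$, $\xi\in\R^{m\times n}$. We assume that, for some positive constants $c_1,\dots,c_4,L$ and all values of the variables:
\begin{enumerate}[label=($f\arabic*$)]
\item (growth) $c_1|\xi|^2\le f(\omega,x,\xi)\le c_2|\xi|^2$;
\item (continuity) $|f(\omega,x,\xi_1)-f(\omega,x,\xi_2)|\le L(1+|\xi_1|+|\xi_2|)|\xi_1-\xi_2|$;
\item (stationarity) $f(\omega,x+j,\xi)=f(\tau_j\omega,x,\xi)$ for $j\in\Z^n$;
\end{enumerate}
\begin{enumerate}[label=($h\arabic*$)]
\item\label{h1} (growth) $c_3|p|^2\le h(\omega,x,p)\le c_4|p|^2$;
\item\label{h2} (continuity) $|h(\omega,x,p_1)-h(\omega,x,p_2)|\le L(1+|p_1|+|p_2|)|p_1-p_2|$;
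\item\label{h3} (homogeneity) $h(\omega,x,sp)=s^2h(\omega,x,p)$ for $s\in\R$;
\item (stationarity) $h(\omega,x+j,p)=h(\tau_j\omega,x,p)$ for $j\in\Z^n$.
\end{enumerate}
Neither convexity nor continuity in $x$ is required. We usually omit $\omega$.

We call $h$ \emph{periodic} if it does not depend on $\omega$. We say that $h$ has a \emph{finite range of dependence} if, for some $R_0>0$, its restrictions to $B\times\R^n$ and $B'\times\R^n$ are independent whenever $B,B'\subset\R^n$ are open and $\dist(B,B')>R_0$. Periodic integrands trivially have this property.

The parameter $\e$ runs through a sequence decreasing to zero, and
\begin{equation}\label{scales}
0<\delta_\e\to0,\qquad\frac{\e}{\delta_\e}\to\ell\in[0,+\infty],\qquad0\le\frac{\eta_\e}{\e}\to0 .
\end{equation}
We define $\F_\e(u,v,A)$ by \eqref{F} if $u\in W^{1,2}(A;\R^m)$ and $v\in W^{1,2}(A;[0,1])$, and as $+\infty$ otherwise. Its $\Gamma$-limits are taken in $L^0(\R^n;\R^m)\times L^0(\R^n)$, that is, with respect to local convergence in measure. For Borel integrands $\varphi$ and $g$ we set
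\[
\G[\varphi,g](u,v,A)=\int_A\varphi(x,\nabla u)\dd x+\int_{S_u\cap A}g(x,\nu_u)\dHn
\]
if $u\in GSBV^2(A;\R^m)$ and $v=1$ a.e.\ in $A$, and $\G[\varphi,g](u,v,A)=+\infty$ otherwise.

\subsection{Known homogenisation results}
Let $\m^b(\xi,A)$ be the infimum of $\int_Af(x,\nabla u)\dd x$ over $u\in W^{1,2}(A;\R^m)$ with $u(x)=\xi x$ near $\partial A$. For $\ell\in(0,+\infty)$ let
\[
\m^\ell(\nu,r)=\inf\int_{Q_r^\nu}\bigg(\frac{(1-v)^2}{\ell}+\ell h(x,\nabla v)\bigg)\dd x .
\]
This infimum is taken over $(u,v)\in W^{1,2}(Q_r^\nu;\R^m\times[0,1])$ with $v\nabla u=0$ a.e.\ and $(u,v)=({\rm u}(x\cdot\nu)e_1,{\rm v}(x\cdot\nu))$ near $\partial Q_r^\nu$. We consider the limits
\begin{align}
f_\hom(\xi)&=\lim_{r\to+\infty}r^{-n}\,\m^b(\xi,Q_r(rx)),\label{fhom}\\
h_\hom(p)&=\lim_{r\to+\infty}r^{-n}\inf_{\phi\in C_c^\infty(Q_r)}\int_{Q_r}h(y,p+\nabla\phi)\dd y,\label{hhom}\\
\Psi_\hom(p)&=\lim_{r\to+\infty}r^{-n}\inf_{\phi\in C_c^\infty(Q_r)}\int_{Q_r}\sqrt{h(y,p+\nabla\phi)}\dd y,\label{Psihom}\\
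g_\hom^\ell(\nu)&=\lim_{r\to+\infty}r^{1-n}\,\m^\ell(\nu,r).\label{gell}
\end{align}

\begin{theorem}[{\cite[Theorem 3.1]{BMZ}}]\label{thm:BMZ}
Let $\omega$ be fixed and $\eta_\e\equiv0$. There are a subsequence and Borel functions $f_\infty,g_\infty$ such that $\F_\e(\cdot,\cdot,A)$ $\Gamma$-converges to $\G[f_\infty,g_\infty](\cdot,\cdot,A)$ for every $A\in\A$. For a.e.\ $x$ and every $\xi$,
\[
f_\infty(x,\xi)=\limsup_{\rho\to0}\liminf_{\e\to0}(\delta_\e/\rho)^n\,\m^b\big(\xi,Q_{\rho/\delta_\e}(x/\delta_\e)\big).
\]
\end{theorem}

\begin{theorem}\label{thm:known}
There is $\Omega'\in\mathcal T$ with $\mathbb P(\Omega')=1$ on which the limits \eqref{fhom}--\eqref{Psihom}, and \eqref{gell} for rational $\ell$, exist and are independent of $\omega$ and $x$. Moreover, the following statements hold for $\omega\in\Omega'$ and $A\in\A$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\ell>0$ is rational, $\e=\ell\delta_\e$, and $\eta_\e\equiv0$, then $\F_\e(\cdot,\cdot,A)$ $\Gamma$-converges to $\G[f_\hom,g^\ell_\hom](\cdot,\cdot,A)$.
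\item As $\delta\to0$, the functionals $\int_Ah(x/\delta,\nabla U)\dd x$ on $W^{1,2}(A)$ $\Gamma$-converge in $L^2(A)$ to $\int_Ah_\hom(\nabla U)\dd x$. The function $\sqrt{h_\hom}$ is a norm.
\item If $E$ has locally finite perimeter and $Z_\delta\in W^{1,1}(A)$ converges to $z_E$ in $L^1(A)$, then
\[
\liminf_{\delta\to0}\int_A\sqrt{h(x/\delta,\nabla Z_\delta)}\dd x\ge2\int_{\partial^*E\cap A}\Psi_\hom(\nu_E)\dHn .
\]
\end{enumerate}
\end{theorem}

Part $(a)$, together with \eqref{fhom} and \eqref{gell}, is \cite[Theorems 3.5 and 8.4]{BMZ}, applied with the small parameter $\delta_\e$ and the surface integrand $(1-v)^2/\ell+\ell h(x,p)$. Part $(b)$ is the stochastic homogenisation theorem of \cite{DMM,MM}. Part $(c)$ is the lower bound in its counterpart for linear growth \cite{AML}; see also \cite{RZ}.

\section{Statement of the main results}\label{sec:main}

Our first theorem covers all the scalings \eqref{scales} with a single set of full probability.

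\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let $\omega\in\Omega'$ and let $\delta_\e,\eta_\e$ satisfy \eqref{scales}. If $\ell=+\infty$, suppose that $h$ has a finite range of dependence (for instance, that it is periodic). Then $\F_\e(\cdot,\cdot,A)$ $\Gamma$-converges to $\G[f_\hom,g_\hom^\ell](\cdot,\cdot,A)$ for every $A\in\A$, where:
\begin{enumerate}[label=$(\roman*)$]
\item $g^0_\hom:=2\Psi_\hom$;
\item for $\ell\in(0,+\infty)$, $g^\ell_\hom$ is given by the limit \eqref{gell}, which exists;
\item $g_\hom^\infty:=2\sqrt{h_\hom}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dependence on $\ell$]\label{thm:ell}
Let $\nu\in\Sph^{n-1}$.
\begin{enumerate}[label=$(\roman*)$]
\item The function $\ell\mapsto g_\hom^\ell(\nu)$ is nondecreasing on $[0,+\infty]$ and continuous on $[0,+\infty)$. If $h$ has a finite range of dependence, it is also continuous at $+\infty$.
\item If $h$ is periodic, there is $C=C(n,c_3,c_4)$ such that
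\[
0\le g_\hom^\infty(\nu)-g^\ell_\hom(\nu)\le C\ell^{-1}\quad\text{for }\ell\ge1 .
\]
There is a periodic $h$, convex in $p$ and smooth in $x$, for which $g_\hom^\infty(e_n)-g^\ell_\hom(e_n)\ge c\ell^{-1}$ for some $c>0$ and all $\ell\ge1$.
\item If $h$ is periodic and $h(x,\cdot)-\kappa|\cdot|^2$ is convex for some $\kappa>0$ and all $x$, there is $C=C(n,c_3,c_4,\kappa)$ such that
\[
0\le g_\hom^\infty(\nu)-g^\ell_\hom(\nu)\le C\ell^{-2}\quad\text{for }\ell\ge1 .
\]
If in addition $h(x,\cdot)$ is a quadratic form, then either $g_\hom^\ell(\nu)$ is independent of $\ell\in[0,+\infty]$, or $g_\hom^\infty(\nu)-g^\ell_\hom(\nu)\ge c\ell^{-2}$ for some $c>0$ and all $\ell\ge1$.
\end{enumerate}
\end{theorem}

The last alternative does occur. If $h=J(x_1)^2|p|^2$ with $J>0$ nonconstant, then $g^0_\hom(e_n)\le2\langle J\rangle<2\langle J^2\rangle^{1/2}=g^\infty_\hom(e_n)$.

\begin{remark}[The periodic case]\label{rem:periodic}
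We compare Theorem \ref{thm:main} with \cite[Theorem 3.1]{BEMZ}.
\begin{enumerate}
\item For $\ell<+\infty$ the two theorems describe the same $\Gamma$-limit whenever both apply. For $\ell=0$ the density is expressed in \cite{BEMZ} by minimising $2\int_{S_u}\sqrt{h(x,\nu_u)}\dHn$ over partitions. That formula does not extend to measurable $h$. If $h=|p|^2$ on $\{x_n\in\Z\}$ and $h=4|p|^2$ elsewhere, it gives $2$ for $\nu=e_n$, while $g^0_\hom=4$.
\item Let $h^{**}$ be the convex envelope of $h$ in $p$. Since the problem is scalar, we have \cite[Chapter 14]{BD}
\begin{equation}\label{cell}
h_\hom(p)=\min\big\{\langle h^{**}(\cdot,p+\nabla\phi)\rangle\colon\phi\in W^{1,2}_\loc(\R^n)\text{ periodic}\big\}.
\end{equation}
The arXiv version of \cite{BEMZ} writes $h_\hom$ with test functions in $W^{1,2}_0(Q)$. This gives a larger value for laminates and should be read as \eqref{cell}.
\item Periodic problems with $n=1$ are covered by applying Theorem \ref{thm:main} on $A\times(0,1)$ to $f(x_1,\xi e_1)+|\xi e_2|^2$ and $h(x_1,p_1)+p_2^2$. The lower bound follows by considering functions of $x_1$ alone, and the upper bound by slicing a recovery sequence.
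\end{enumerate}
\end{remark}

\begin{remark}[Ergodicity is not enough for $\ell=+\infty$]
The following example is of the kind studied in \cite{MW2}. Let $h=a(x_n)|p|^2$, where $a$ takes the values $1$ and $4$ on the unit intervals, independently and with equal probability. Then $h_\hom(e_n)=8/5$. Almost surely $a=1$ on arbitrarily long intervals, and by placing the crack there we get $g^\ell_\hom(e_n)=2$ for every finite $\ell$. A diagonal argument yields scales $\delta_\e\ll\e$ along which a crack with normal $e_n$ costs $2<g_\hom^\infty(e_n)$ per unit area.
\end{remark}

\section{An abstract $\Gamma$-convergence result and a comparison principle}\label{sec:abstract}

From now on $\omega\in\Omega'$. For $z\in W^{1,2}(A;[-1,1])$ and measurable $E\subset\R^n$ we set
\begin{gather*}
\M_{\e,\delta}(z,A)=\int_A\bigg(\frac{(1-|z|)^2}{\e}+\e h\Big(\frac x\delta,\nabla z\Big)\bigg)\dd x,\\
\M'(E,A)=\inf\Big\{\liminf_{\e\to0}\M_{\e,\delta_\e}(z_\e,A)\colon z_\e\to z_E\text{ in }L^1(A)\Big\}.
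\end{gather*}
If $E$ has locally finite perimeter, we also write $\Per^\ell(E,A)=\int_{\partial^*E\cap A}g_\hom^\ell(\nu_E)\dHn$.

\subsection{Reduction to a signed phase field}
We begin by disposing of the residual stiffness.

\begin{lemma}\label{lem:eta}
The lower and upper $\Gamma$-limits of $\F_\e(\cdot,\cdot,A)$ do not change if $\eta_\e$ is replaced by $0$.
\end{lemma}

\begin{proof}
Let $\hat\F_\e\le\F_\e$ be the functional with $\eta_\e=0$. Suppose that $(u_\e,v_\e)\to(u,v)$ and $\hat\F_\e(u_\e,v_\e,A)\le C$, so that $v=1$ in $A$. It suffices to find $(\tilde u_\e,\tilde v_\e)\to(u,v)$ with $\F_\e(\tilde u_\e,\tilde v_\e,A)\le\hat\F_\e(u_\e,v_\e,A)+o(1)$.

Choose integers $N=N_\e\to+\infty$ with $2^{6N}\eta_\e/\e\to0$, and put $\sigma=2^{-N}$. For some $M\in\{2^N,2^{N+1},\dots,2^{2N-1}\}$ we have
\[
\int_{A\cap\{M<|u_\e|<2M\}}v_\e^2|\nabla u_\e|^2\dd x\le C/N .
\]
The map $\psi(y)=y\min\{1,(2-|y|/M)^+\}$ is $3$-Lipschitz and $|\psi|\le M$. In $A$ we define
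\[
\tilde u_\e=\min\{v_\e/\sigma,1\}\,\psi(u_\e),\qquad\tilde v_\e=\frac{(v_\e-\sigma)^+}{1-\sigma},
\]
and outside $A$ we keep $(u_\e,v_\e)$. These functions converge to $(u,v)$. We have $\tilde v_\e\le v_\e$ and $1-\tilde v_\e\le(1-v_\e)/(1-\sigma)$, and $\tilde u_\e=\psi(u_\e)$ where $\tilde v_\e>0$. Therefore
\[
\hat\F_\e(\tilde u_\e,\tilde v_\e,A)\le(1-\sigma)^{-2}\hat\F_\e(u_\e,v_\e,A)+C/N .
\]
Finally, $|\nabla\tilde u_\e|\le\sigma^{-1}(3v_\e|\nabla u_\e|+M|\nabla v_\e|)$, whence $\eta_\e\int_A|\nabla\tilde u_\e|^2\dd x\le C2^{6N}\eta_\e/\e\to0$.
\end{proof}

In the next proof we select a good level of $u_\e$, an idea already used in \cite{Gia} and \cite[Section 7]{BMZ}.

\begin{lemma}\label{lem:sign}
The lower $\Gamma$-limit of $\F_\e(\cdot,\cdot,A)$ at $(e_1\chi_E,1)$ equals $\M'(E,A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:eta} we may take $\eta_\e=0$. Given $z_\e\to z_E$ and $\sigma\in(0,1)$, set
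\[
u_\e=\tfrac12\big(1+T(z_\e/\sigma)\big)e_1,\qquad v_\e=(|z_\e|-\sigma)^+/(1-\sigma).
\]
Then $(u_\e,v_\e)\to(e_1\chi_E,1)$ in $A$ and $v_\e\nabla u_\e=0$ a.e. Hence $\F_\e(u_\e,v_\e,A)\le(1-\sigma)^{-2}\M_{\e,\delta_\e}(z_\e,A)$ by \ref{h3}. Letting $\sigma\to0$ gives one inequality.

Conversely, let $(u_\e,v_\e)\to(e_1\chi_E,1)$ with bounded energy. Put $u^1_\e=u_\e\cdot e_1$ and
\[
\mu_\e=\e+\big|A\cap\{\tfrac14<u_\e^1<\tfrac34\}\big|\to0,\qquad\sigma_\e=\e/\sqrt{\mu_\e}\le\sqrt{\mu_\e}.
\]
For $t\in(\frac13,\frac23)$ let $z_\e^t=v_\e T((u^1_\e-t)/\sigma_\e)$. Almost everywhere outside $A_t=A\cap\{|u_\e^1-t|<\sigma_\e\}$ we have $|z_\e^t|=v_\e$ and $\nabla z_\e^t=\pm\nabla v_\e$. Thus
\[
\M_{\e,\delta_\e}(z_\e^t,A)\le\F_\e(u_\e,v_\e,A)+C\int_{A_t}\Big(\frac1\e+\e|\nabla v_\e|^2+\frac{\e}{\sigma_\e^2}v_\e^2|\nabla u_\e|^2\Big)\dd x .
\]
For small $\e$ we have $\int_{1/3}^{2/3}\chi_{A_t}\dd t\le2\sigma_\e\chi_{\{1/4<u^1_\e<3/4\}}$. So for some $t=t_\e$ the last integral is at most $C\sigma_\e(\mu_\e/\e+1+\e/\sigma_\e^2)\le C\sqrt{\mu_\e}$. Since $z_\e^{t_\e}\to z_E$ in $L^1(A)$, the other inequality follows.
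\end{proof}

By Theorem \ref{thm:known}$(a)$ and Lemma \ref{lem:sign}, for every rational $\ell>0$ and along every sequence $\delta\to0$,
\begin{equation}\label{rational}
\inf\Big\{\liminf_{\delta\to0}\M_{\ell\delta,\delta}(z_\delta,A)\colon z_\delta\to z_E\text{ in }L^1(A)\Big\}=\Per^\ell(E,A).
\end{equation}

\begin{theorem}\label{thm:abstract}
Every subsequence has a further subsequence along which $\F_\e(\cdot,\cdot,A)$ $\Gamma$-converges to $\G[f_\hom,g_\infty](\cdot,\cdot,A)$ for all $A\in\A$, for some Borel function $g_\infty$. Along it,
\begin{equation}\label{repr}
\M'(E,A)=\int_{\partial^*E\cap A}g_\infty(x,\nu_E)\dHn
\end{equation}
for all $E$ of locally finite perimeter. If $\M'=\Per^\ell$ on these sets along each such subsequence, then the whole sequence $\Gamma$-converges to $\G[f_\hom,g_\hom^\ell]$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:eta}, Theorem \ref{thm:BMZ}, and \eqref{fhom}. Lemma \ref{lem:sign} then gives \eqref{repr}. If $\M'=\Per^\ell$, then on every $C^1$ graph $g_\infty(x,\cdot)$ and $g_\hom^\ell$ agree at the normal for $\mathcal H^{n-1}$-a.e.\ $x$. Jump sets are countably rectifiable, so $\G[f_\hom,g_\infty]=\G[f_\hom,g^\ell_\hom]$. The limit is thus the same for all subsequences.
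\end{proof}

\subsection{Comparison of different damage lengths}
The following proposition does not use stationarity.

\begin{proposition}\label{prop:comparison}
Let $0<\tilde\e\le\e$, with $\tilde\e$ depending on $\e$. Define $\tilde\M'$ as $\M'$, with $\M_{\tilde\e,\delta_\e}$ in place of $\M_{\e,\delta_\e}$. Then $\tilde\M'(E,A)\le\M'(E,A)$.
\end{proposition}

\begin{proof}
Let $\beta=\e/\tilde\e\ge1$. The Fourier transform of $\beta e^{-2\beta|t|}$ is $(1+\xi^2/(4\beta^2))^{-1}$. This gives the self-decomposability of the Laplace law \cite{KKP}:
\begin{equation}\label{laplace}
e^{-2|t|}=\beta^{-2}\,\beta e^{-2\beta|t|}+(1-\beta^{-2})\int_\R\beta e^{-2\beta|t-s|}e^{-2|s|}\dd s .
\end{equation}
For $s\in\R$ define $S_s\colon[-1,1]\to[-1,1]$ by $S_s(q(t))=q(\beta(t-s))$ and $S_s(\pm1)=\pm1$. At $z=q(t)$ we have
\[
1-|S_s(z)|=e^{|t|-\beta|t-s|}(1-|z|),\qquad S_s'(z)=\beta e^{|t|-\beta|t-s|}\le\beta e^{|s|}.
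\]
In particular, $S_s$ is Lipschitz. Let $z_\e\to z_E$ in $L^1(A)$. At a.e.\ point where $z_\e=q(t)$ with $t\in\R$, the integrand of $\M_{\tilde\e,\delta_\e}(S_s(z_\e),A)$ is $\beta e^{-2\beta|t-s|}e^{2|t|}$ times that of $\M_{\e,\delta_\e}(z_\e,A)$, by \ref{h3}. Both integrands vanish a.e.\ on $\{|z_\e|=1\}$. Writing $M_\e(s)=\M_{\tilde\e,\delta_\e}(S_s(z_\e),A)$, we deduce from \eqref{laplace} that
\[
\M_{\e,\delta_\e}(z_\e,A)=\beta^{-2}M_\e(0)+(1-\beta^{-2})\int_\R M_\e(s)e^{-2|s|}\dd s .
\]
For fixed $s$ we have $S_s(z)\to\pm1$ as $z\to\pm1$, uniformly in $\beta\ge1$. Hence $S_s(z_\e)\to z_E$ in $L^1(A)$, and $\liminf_\e M_\e(s)\ge\tilde\M'(E,A)$ for every $s$. Since $\int_\R e^{-2|s|}\dd s=1$, Fatou's Lemma gives the same lower bound for the last integral. It therefore holds for any convex combination of the two terms.
\end{proof}

\subsection{Two bounds on the surface integrand}
Upper bounds will be obtained by averaging over the position of the interface, in the spirit of the cell problems in \cite{CT,Mo}.

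\begin{lemma}\label{lem:average}
Let $\ell>0$ be rational, and let $U(y)=\nu\cdot y+\phi(y)$ with $\phi\in W^{1,2}_\loc(\R^n)\cap L^\infty(\R^n)$. Let $\gamma\colon\R\times\R^n\to\R$ be locally Lipschitz, with $\gamma(t,y)\to\pm\infty$ as $t\to\pm\infty$ uniformly in $y$. Then
\[
g^\ell_\hom(\nu)\le\liminf_{R\to+\infty}\frac1{R^n}\int_{Q_R^\nu}I\dd y,\quad I(y)=\int_\R\frac{e^{-2|\gamma|/\ell}}{\ell}\big(1+h(y,\partial_t\gamma\,\nabla U+\nabla_y\gamma)\big)\dd t .
\]
If $\gamma(t,y)=\lambda(y)t$, then
\begin{equation}\label{Ilambda}
I(y)=\frac1\lambda\int_\R e^{-2|t|}\Big(1+h\Big(y,\lambda\nabla U+\ell t\frac{\nabla\lambda}{\lambda}\Big)\Big)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The functions $z_\delta^s(x)=q\big(\ell^{-1}\gamma(U(x/\delta)-s/\delta,x/\delta)\big)$ converge in $L^1(Q_1^\nu)$ to $z_{\{x\cdot\nu>s\}}$. By \eqref{rational}, $g_\hom^\ell(\nu)\le\liminf_\delta\M_{\ell\delta,\delta}(z_\delta^s,Q_1^\nu)$ for $|s|<\frac12$. By Fubini's Theorem the chain rule applies for a.e.\ $s$, and the substitution $t=U(x/\delta)-s/\delta$ gives
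\[
\int_\R\M_{\ell\delta,\delta}(z^s_\delta,Q_1^\nu)\dd s=\int_{Q_1^\nu}I(x/\delta)\dd x .
\]
We conclude by Fatou's Lemma, with $R=1/\delta$. Formula \eqref{Ilambda} is a change of variables.
\end{proof}

For the lower bounds, let $(u,v)$ be admissible for $\m^\ell(\nu,r)$. Since $v\nabla u=0$, the function $v\,T(k(u\cdot e_1-\frac12)+1)$ has gradient $T(k(u\cdot e_1-\frac12)+1)\nabla v$. Letting $k\to+\infty$, we see that $z=v\sgn(u\cdot e_1-\frac12)$ belongs to $W^{1,2}(Q_r^\nu)$, with $|z|=v$ and $\nabla z=\pm\nabla v$. Near $\partial Q_r^\nu$ it equals ${\rm z}(x\cdot\nu)$, where ${\rm z}={\rm v}\sgn({\rm u}-\frac12)$ is Lipschitz and ${\rm z}(t)=\sgn t$ for $|t|\ge1$. Therefore
\begin{equation}\label{signedcell}
\m^\ell(\nu,r)\ge\inf\big\{\M_{\ell,1}(z,Q_r^\nu)\colon z\in W^{1,2}_\loc(\R^n;[-1,1]),\ z={\rm z}(x\cdot\nu)\text{ outside }Q_r^\nu\big\}.
\end{equation}

In Sections \ref{sec:larger}--\ref{sec:finer} we work along a subsequence given by Theorem \ref{thm:abstract}, and all sets $E$ have locally finite perimeter. To prove Theorem \ref{thm:main} it remains to show that $\M'=\Per^\ell$.

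\section{Oscillations on a larger scale than the damage length}\label{sec:larger}

\begin{proposition}\label{prop:larger}
We have $g^0_\hom\le g_\hom^{\ell'}$ for every rational $\ell'>0$, and $g_\hom^{\ell'}\to g_\hom^0$ pointwise as $\ell'\to0$ in $\Q$. If $\ell=0$, then $\M'=\Per^0$.
\end{proposition}

\begin{proof}
\step1 $\M'\ge\Per^0$ in every regime.

By Young's Inequality, $\M_{\e,\delta}(z,A)\ge\int_A\sqrt{h(x/\delta,\nabla\Phi(z))}\dd x$. If $z_\e\to z_E$, then $\Phi(z_\e)\to z_E$, and Theorem \ref{thm:known}$(c)$ gives the claim. By \eqref{rational} we also get $g_\hom^0\le g_\hom^{\ell'}$.

\step2 $\limsup_{\ell'\to0}g_\hom^{\ell'}(\nu)\le g^0_\hom(\nu)$.

Let $\sigma>0$. By \eqref{Psihom} and dominated convergence there is $r\in\N$ such that
\[
Y:=2\inf_{\phi\in C^\infty_c(Q_r)}\int_{Q_r}\sqrt{h(y,\nu+\nabla\phi)}\dd y\quad\text{satisfies}\quad\mathbb E[Y]<r^n(g_\hom^0(\nu)+\sigma).
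\]
Let $(\phi_i,\log\lambda_i)_{i\in\N}$ be dense in $C_c^\infty(Q_r)^2$ for the $C^1$ norm, and set
\[
Y_N=\min_{i\le N}\int_{Q_r}\Big(\frac1{\lambda_i}+\lambda_ih(y,\nu+\nabla\phi_i)\Big)\dd y .
\]
For fixed $\phi$ and $t>0$, the function $-\frac12\log(t+h(y,\nu+\nabla\phi))$ is the a.e.\ limit of a uniformly bounded sequence in $C_c^\infty(Q_r)$. Hence $Y_N$ decreases to $Y$, and we can fix $N$ with $\mathbb E[Y_N]<r^n(g_\hom^0(\nu)+\sigma)$.

On each cube $Q_r(rj)$, $j\in\Z^n$, let $(\phi,\lambda)$ be the translate of the first pair that attains $Y_N(\tau_{rj}\omega)$. The resulting functions $\phi$ and $\log\lambda$ are bounded in $C^1(\R^n)$, uniformly in $\omega$. We apply Lemma \ref{lem:average} with $\gamma=\lambda t$. By \eqref{Ilambda} and \ref{h2},
\[
I\le\lambda^{-1}+\lambda h(y,\nu+\nabla\phi)+C_\sigma\ell'\quad\text{for }\ell'\le1.
\]
The cube $Q_R^\nu$ meets $(1+o(1))(R/r)^n$ of the cubes $Q_r(rj)$. Since $g_\hom^{\ell'}$ is deterministic, taking expectations and using Fatou's Lemma gives
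\[
g_\hom^{\ell'}(\nu)\le r^{-n}\mathbb E[Y_N]+C_\sigma\ell'\le g^0_\hom(\nu)+\sigma+C_\sigma\ell'.
\]
We let $\ell'\to0$ and then $\sigma\to0$.

\step3 $\M'\le\Per^0$ if $\ell=0$.

For rational $\ell'>0$ we eventually have $\e\le\ell'\delta_\e$. Proposition \ref{prop:comparison} and \eqref{rational} yield $\M'\le\Per^{\ell'}$. Moreover $g_\hom^{\ell'}\le1+c_4$, by Lemma \ref{lem:average} with $\phi=0$ and $\gamma=t$. We conclude by dominated convergence as $\ell'\to0$.
\end{proof}

\section{Oscillations on the scale of the damage length}\label{sec:same}

\begin{proposition}\label{prop:same}
The limit \eqref{gell} exists on $\Omega'$ and is deterministic for every $\ell\in(0,+\infty)$, and in this regime $\M'=\Per^\ell$. The function $\ell\mapsto g_\hom^\ell(\nu)$ is continuous and nondecreasing on $[0,+\infty)$.
\end{proposition}

\begin{proof}
For $\ell,\ell'\in(0,+\infty)$ and $\beta=\max\{\ell/\ell',\ell'/\ell\}$ we have $\beta^{-1}\m^{\ell'}\le\m^\ell\le\beta\m^{\ell'}$. Letting $\ell'\to\ell$ in $\Q$, we see that the limit \eqref{gell} exists and is deterministic. The same inequalities show that it is continuous in $\ell$.

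If $\e/\delta_\e\to\ell$, comparing $\M_{\e,\delta_\e}$ with $\M_{\ell'\delta_\e,\delta_\e}$ in the same way gives $\beta^{-1}\Per^{\ell'}\le\M'\le\beta\Per^{\ell'}$ for rational $\ell'$. Hence $\M'=\Per^\ell$.

Proposition \ref{prop:comparison} and \eqref{rational}, with $E$ a half-space, give monotonicity on the positive rationals, and thus on $(0,+\infty)$. The endpoint $0$ is covered by Proposition \ref{prop:larger}.
\end{proof}

Since $\Per^\ell$ is lower semicontinuous, the $1$-homogeneous extension of $g_\hom^\ell$ is convex \cite{AB}. In particular, $g^\ell_\hom$ is continuous in $\nu$.

\section{Oscillations on a finer scale than the damage length}\label{sec:finer}

We start with an upper bound, whose analogue for phase transitions is proved in \cite{MW1}.

\begin{proposition}\label{prop:upper}
In every regime $\M'\le\Per^\infty$. In particular, $g_\hom^\ell\le g_\hom^\infty$ for all $\ell$.
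\end{proposition}

\begin{proof}
Extend $g_\infty(x,\cdot)$ by $1$-homogeneity. Let $U\in C^\infty(\R^n)$, let $\lambda>0$, and let $B$ be a ball. Take a recovery sequence $U_\e\to U$ on $B$ from Theorem \ref{thm:known}$(b)$, with $\delta=\delta_\e$. For a.e.\ $s$ the functions $z^s_\e=q(\lambda(U_\e-s)/\e)$ converge to $z_{\{U>s\}}$, and
\[
\int_\R\M_{\e,\delta_\e}(z_\e^s,B)\dd s=\int_B\Big(\frac1\lambda+\lambda h\Big(\frac x{\delta_\e},\nabla U_\e\Big)\Big)\dd x .
\]
The Coarea Formula, \eqref{repr}, and Fatou's Lemma give
\[
\int_Bg_\infty(x,\nabla U)\dd x=\int_\R\M'(\{U>s\},B)\dd s\le\int_B\Big(\frac1\lambda+\lambda h_\hom(\nabla U)\Big)\dd x .
\]
As $B$ and $\lambda$ are arbitrary, $g_\infty(x,\nabla U)\le2\sqrt{h_\hom(\nabla U)}$ a.e.

Now let $U_k$ be mollifications of $\chi_E$. Then $\{U_k>s\}\to E$ locally in measure for every $s\in(0,1)$. By the lower semicontinuity of $\M'$, Fatou's Lemma, and Jensen's Inequality,
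\begin{align*}
\M'(E,A)&\le\liminf_k\int_0^1\M'(\{U_k>s\},A)\dd s\\
&\le\liminf_k2\int_A\sqrt{h_\hom(\nabla U_k)}\dd x\le\Per^\infty(E,\overline A).
\end{align*}
By \eqref{repr} we can conclude by exhausting $A$ from the inside.
\end{proof}

The main point is the next proposition. Counting arguments like that of Step 3 are classical for random surfaces \cite{Kes}, and the use of elementary squares in Step 4 is related to \cite{Ti}.

\begin{proposition}\label{prop:percolation}
Suppose that $h$ has a finite range of dependence. Then $g_\hom^\ell(\nu)\to g_\hom^\infty(\nu)$ as $\ell\to+\infty$, for every $\nu\in\Sph^{n-1}$.
\end{proposition}

\begin{proof}
Fix $\nu$ and $\sigma\in(0,1)$, and put $H=\sqrt{h_\hom(\nu)}$. By Propositions \ref{prop:same} and \ref{prop:upper} it is enough to find $\ell\in\N$ with
\begin{equation}\label{goal}
(1+2\sigma)g_\hom^\ell(\nu)\ge2(1-\sigma)^2H .
\end{equation}

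\step1 a lattice adapted to $\nu$.

Let $\mathcal K=\{b\in\R^n\colon|b\cdot p|\le\sqrt{h_\hom(p)}\text{ for all }p\}$ be the unit ball of the dual norm. Since $\max_{b\in\mathcal K}b\cdot\nu=H$, the set $\{b\in\mathcal K\colon b\cdot\nu>(1-\sigma)H\}$ has nonempty interior. It therefore contains a basis $b_1,\dots,b_n\in\Q^n$ of $\R^n$. Choose $k_0\in\N$ with $a_i:=k_0b_i\in\Z^n$ for all $i$, and set
\[
\mathbb L=\sum_i\Z a_i,\qquad\Pi=\Big\{\sum_it_ia_i\colon0<t_i<1\Big\},\qquad c_\Pi=|\Pi|/k_0 .
\]
An \emph{edge} is a pair $\ed=(j,j+a_i)$ with $j\in\mathbb L$. We write $b_\ed=b_i$, and ${\rm d}\psi(\ed)=\psi(j+a_i)-\psi(j)$ for $\psi\colon\mathbb L\to\R$. Two edges are \emph{adjacent} if they are sides of a common elementary square $\{j,j+a_i,j+a_i+a_k,j+a_k\}$, $i\ne k$. Connectedness of sets of edges refers to this relation.

To $\ed=(j,j+a_i)$ we associate
\[
D_\ed=\Big\{j+\sum_kt_ka_k\colon0<t_i<2,\ 0<t_k<1\text{ for }k\ne i\Big\},\qquad\theta_\ed=(1-|t_i-1|)\chi_{D_\ed}.
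\]
Summing over the edges of one fixed direction, we have a.e.
\begin{equation}\label{partition}
\sum\theta_\ed=1,\qquad\sum\chi_{D_\ed}=2 .
\end{equation}
For $Z\in W^{1,1}_\loc(\R^n)$ let $\bar Z(j)$ be the mean of $Z$ over $j+\Pi$. Since $\theta_\ed=\int_0^1\chi_{j+ta_i+\Pi}\dd t$,
\begin{equation}\label{difference}
c_\Pi\,{\rm d}\bar Z(\ed)=\int\theta_\ed\,b_\ed\cdot\nabla Z\dd x .
\end{equation}

\step2 bad edges are rare.

For $\ell\in\N$ put $W_\ell(z)=(1-|z|)^2+h(\ell x,\nabla z)$. Call $\ed$ \emph{good} if
\begin{equation}\label{good}
\Big|\int\theta_\ed\,b_\ed\cdot\nabla\Phi(z)\dd x\Big|\le\int_{D_\ed}(\theta_\ed+\sigma)W_\ell(z)\dd x\quad\text{for all }z\in W^{1,2}(D_\ed;[-1,1]),
\end{equation}
and \emph{bad} otherwise. It suffices to test \eqref{good} on a countable dense set, so this is an event determined by the restriction of $h$ to $\ell D_\ed$. By stationarity its probability depends on $\ed$ only through its direction. Let $\pi_\ell$ be the largest probability that an edge is bad.

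We claim that $\pi_\ell\to0$. It is enough to show that for $\omega\in\Omega'$ a given edge is good for all large $\ell$. Suppose instead that \eqref{good} fails for some $z_\ell$ along a sequence $\ell\to+\infty$. Then $s_\ell^2:=\int_{D_\ed}W_\ell(z_\ell)\dd x>0$. Let $\bar z_\ell$ be the mean of $z_\ell$ over $D_\ed$, and set
\[
w_\ell=(1-|z_\ell|)/s_\ell,\qquad U_\ell=(z_\ell-\bar z_\ell)/s_\ell .
\]
These functions are bounded in $W^{1,2}(D_\ed)$. Along a subsequence they converge to some $w$ and $U$, weakly in $W^{1,2}$ and strongly in $L^2$. The failure of \eqref{good} reads
\[
2\Big|\int\theta_\ed w_\ell\,b_\ed\cdot\nabla U_\ell\dd x\Big|>\int\theta_\ed\big(w_\ell^2+h(\ell x,\nabla U_\ell)\big)\dd x+\sigma .
\]
Apply Theorem \ref{thm:known}$(b)$ on the parallelepipeds $\{\theta_\ed>t\}$ and integrate over $t\in(0,1)$. We obtain
\[
2\Big|\int\theta_\ed w\,b_\ed\cdot\nabla U\dd x\Big|\ge\int\theta_\ed\big(w^2+h_\hom(\nabla U)\big)\dd x+\sigma,
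\]
which is impossible because $b_\ed\in\mathcal K$.

\step3 large connected sets contain few bad edges.

Let $\Ed_r=\{\ed\colon D_\ed\cap Q_r^\nu\ne\emptyset\}$. There is $K$, independent of $\ell$, such that every finite set of edges has a subset, with at least $1/K$ of its elements, whose domains $D_\ed$ have mutual distances larger than $1$. For $\ell\ge R_0$ the edges of such a subset are bad independently. Thus a given set of $N$ edges contains more than $\sigma N$ bad ones with probability at most $2^N\pi_\ell^{\sigma N/K}$.

The adjacency graph has bounded degree, so at most $C_0^N$ connected sets of $N$ edges contain a given edge, with $C_0=C_0(n)$. By Step 2 we can fix $\ell\ge R_0$ with $2C_0\pi_\ell^{\sigma/K}\le\frac12$. The property
\begin{equation}\label{peierls}
\text{every connected }\mathsf C\subset\Ed_r\text{ with }\#\mathsf C\ge\sqrt r\text{ contains at most }\sigma\#\mathsf C\text{ bad edges}
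\end{equation}
then fails with probability at most $Cr^n2^{-\sqrt r}$. By the Borel-Cantelli Lemma there is $\omega\in\Omega'$ for which \eqref{peierls} holds for all large $r\in\N$. Since \eqref{goal} is deterministic, we may prove it using this $\omega$. From now on constants may depend on $\ell$, but not on $r$ or $z$.

\step4 a discrete flux estimate.

Let $r\in\N$ be large, and let $z\in W^{1,2}_\loc(\R^n;[-1,1])$ equal ${\rm z}(\ell x\cdot\nu)$ outside $Q_r^\nu$. We claim that $Z=\Phi(z)$ satisfies
\begin{equation}\label{flux}
\sum_{\ed\in\Ed_r\text{ good}}|{\rm d}\bar Z(\ed)|\ge(1-\sigma)\sum_{\ed\in\Ed_r}{\rm d}\bar Z(\ed)-Cr^{n-3/2}.
\end{equation}
With $\chi_t=\chi_{\{\bar Z>t\}}$ we have ${\rm d}\bar Z=\int_{-1}^1{\rm d}\chi_t\dd t$ and $|{\rm d}\bar Z|=\int_{-1}^1|{\rm d}\chi_t|\dd t$. So it suffices to prove \eqref{flux} with $\chi=\chi_t$ in place of $\bar Z$. We split $\{\ed\in\Ed_r\colon{\rm d}\chi(\ed)\ne0\}$ into connected components $\mathsf C$, of three kinds.

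If $\#\mathsf C\ge\sqrt r$, then by \eqref{peierls} the number of good edges in $\mathsf C$ is at least $(1-\sigma)\#\mathsf C\ge(1-\sigma)\sum_{\mathsf C}{\rm d}\chi$.

Next consider the components with $\#\mathsf C<\sqrt r$ that are adjacent to an edge $\ed'\notin\Ed_r$ with ${\rm d}\chi(\ed')\ne0$. The set $D_{\ed'}$ lies in $Q_{r+C}^\nu\setminus Q_r^\nu$ and $Z$ is not constant on it, so it meets $\{|x\cdot\nu|\le1\}$. There are at most $Cr^{n-2}$ such edges $\ed'$. These components therefore contain at most $Cr^{n-3/2}$ edges altogether.

Finally, let $\mathsf C$ be any other component, and let $\alpha={\rm d}\chi$ on $\mathsf C$ and $\alpha=0$ on all other edges. If an elementary square has a side in $\mathsf C$, then all its sides with ${\rm d}\chi\ne0$ are in $\mathsf C$. Hence $\alpha$ has zero circulation around every elementary square, and $\alpha={\rm d}\psi$ for some $\psi\colon\mathbb L\to\R$. Since $n\ge2$, the complement of a large lattice box is connected, so $\psi$ is constant there. Summing along lattice lines gives $\sum_{\mathsf C}{\rm d}\chi=\sum_\ed{\rm d}\psi(\ed)=0$. This proves \eqref{flux}.

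\step5 conclusion.

The boundary condition gives $\int_{Q_r^\nu}\nabla Z\dd x=2r^{n-1}\nu$. The integrals of $|\nabla Z|$ and $W_\ell(z)$ over $Q^\nu_{r+C}\setminus Q_r^\nu$ are at most $Cr^{n-2}$. By \eqref{partition}, \eqref{difference}, and the choice of the $b_i$,
\[
c_\Pi\sum_{\ed\in\Ed_r}{\rm d}\bar Z(\ed)\ge2n(1-\sigma)Hr^{n-1}-Cr^{n-2}.
\]
By \eqref{partition}, \eqref{difference}, and \eqref{good},
\[
c_\Pi\sum_{\ed\in\Ed_r\text{ good}}|{\rm d}\bar Z(\ed)|\le n(1+2\sigma)\int_{Q_r^\nu}W_\ell(z)\dd x+Cr^{n-2}.
\]
Together with \eqref{flux}, these inequalities give
\[
(1+2\sigma)\int_{Q_r^\nu}W_\ell(z)\dd x\ge2(1-\sigma)^2Hr^{n-1}-Cr^{n-3/2}.
\]
The integral equals $\ell^{1-n}\M_{\ell,1}(z(\cdot/\ell),Q^\nu_{\ell r})$. By \eqref{signedcell} it may be replaced by $\ell^{1-n}\m^\ell(\nu,\ell r)$. Dividing by $r^{n-1}$ and letting $r\to+\infty$ yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of Theorem \ref{thm:ell}$(i)$]
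Let $\ell=+\infty$. For $\ell'\in\N$ we eventually have $\ell'\delta_\e\le\e$, so $\M'\ge\Per^{\ell'}$ by Proposition \ref{prop:comparison} and \eqref{rational}. Proposition \ref{prop:percolation} and monotone convergence give $\M'\ge\Per^\infty$. Equality follows from Proposition \ref{prop:upper}.

For $\ell<+\infty$ the identity $\M'=\Per^\ell$ was proved in Propositions \ref{prop:larger} and \ref{prop:same}. Theorem \ref{thm:main} now follows from Theorem \ref{thm:abstract}. Theorem \ref{thm:ell}$(i)$ is contained in Propositions \ref{prop:same}, \ref{prop:upper}, and \ref{prop:percolation}.
\end{proof}

\section{Sharp rates of convergence in the periodic case}\label{sec:rates}

In this section $h$ is periodic and $\ell\ge1$. We put $H=\sqrt{h_\hom(\nu)}$ and use the functions $\phi,U,\rho,X,b$ of Lemma \ref{lem:corrector}, with $\kappa=0$ unless $h$ is uniformly convex. A \emph{cell} is a cube $Q+j$ with $j\in\Z^n$.

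\begin{proof}[Proof of Theorem \ref{thm:ell}$(ii)$ and $(iii)$]
By continuity in $\ell$ we may assume that $\ell\in\Q$. In Steps 1 and 2 the constants do not depend on $\nu$, so there we may also assume that $\nu\in\Q^n$.

\step1 $2H-g_\hom^\ell(\nu)\le C\ell^{-1}$.

Take $r>2$ with $rR_\nu\in\Z^{n\times n}$, and let $z$ be admissible in \eqref{signedcell}. The cylinder $\Sigma=\R^n/rR_\nu(\Z^{n-1}\times\{0\})$ is tiled by cells, and periodic functions are well defined on it. Thanks to the boundary condition, the restriction of $z$ to $Q_r^\nu+\R\nu$ defines a function in $W^{1,2}_\loc(\Sigma)$, and $w=1-|z|$ has compact support. Write $\En=\M_{\ell,1}(z,Q_r^\nu)=\sum_D\En_D$, where $\En_D$ is the energy in the cell $D\subset\Sigma$.

If $\Theta$ is Lipschitz and $\Theta(\pm1)=\pm1$, then $\Theta(z)-T(2y\cdot\nu/r)$ has compact support in $\Sigma$. Since $\Div X=0$ and $Q^\nu_r$ is a fundamental domain of a sublattice of $\Z^n$,
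\begin{equation}\label{calibration}
\int_\Sigma X\cdot\nabla\Theta(z)\dd y=\frac2r\int_{Q_r^\nu}X\cdot\nu\dd y=2Hr^{n-1}.
\end{equation}
Set $G=\ell\nabla z-w\nabla U$. We use \eqref{A:convex} with $p=\nabla z$ and $t=w/\ell$, and then \eqref{calibration} with $\Theta=\Phi$. This gives
\begin{equation}\label{basic}
\En\ge2Hr^{n-1}+\frac1\ell\int_\Sigma(1-\rho)w^2\dd y+\frac\kappa\ell\int_\Sigma|G|^2\dd y .
\end{equation}

Let $\mu$ be periodic, with $\langle\mu\rangle=0$ and $|\mu|\le C(1+\rho)$. Denote by a bar the mean over a cell $D$. We have $w^2-\bar w^2=2\bar w(w-\bar w)+(w-\bar w)^2$, so \eqref{A:trace} yields
\begin{equation}\label{meanzero}
\Big|\int_D\mu w^2\dd y\Big|\le C\big(\|w\|_{L^2(D)}\|\nabla w\|_{L^2(D)}+\|\nabla w\|_{L^2(D)}^2\big)\le C\En_D .
\end{equation}
Taking $\mu=1-\rho$, we deduce from \eqref{basic} that $(1+C/\ell)\En\ge2Hr^{n-1}$. By \eqref{signedcell}, letting $r\to+\infty$ gives $(1+C/\ell)g^\ell_\hom(\nu)\ge2H$, and the claim follows.

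\step2 $2H-g_\hom^\ell(\nu)\le C\ell^{-2}$ if $\kappa>0$.

Now let $\mu=b\cdot\nabla U$, which is admissible in \eqref{meanzero}. We have $\Div b=\rho-1$ and $\ell\nabla w=-\sgn(z)(G+w\nabla U)$. An integration by parts gives
\begin{equation}\label{parts}
\int_\Sigma(1-\rho)w^2\dd y=-\frac2\ell\int_\Sigma\sgn(z)\,w\,b\cdot G\dd y-\frac2\ell\int_\Sigma\sgn(z)\,w^2\mu\dd y .
\end{equation}
By \eqref{A:trace} and \eqref{A:b}, $\int_\Sigma w^2|b|^2\le C\int_\Sigma(w^2+|\nabla w|^2)\le C\ell\En$. The first term on the right of \eqref{parts} is therefore at most $\frac\kappa2\int_\Sigma|G|^2+C\En/\ell$ in modulus.

For the second term, let $M=1+\osc_QU\le C$. We claim that for $\ell\ge4M$
\begin{equation}\label{claim}
\Big|\int_\Sigma\sgn(z)\,w^2\mu\dd y\Big|\le C\Big(\En+r^{n-1}+\int_\Sigma|G|^2\dd y\Big).
\end{equation}
On a cell $D$ the function $\psi=\ell(z-\bar z)-\bar w(U-\bar U)$ has mean zero and gradient $G+(w-\bar w)\nabla U$. Using \eqref{A:trace} twice, we get
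\[
\int_{D\cap\{|\psi|\ge1\}}(1+\rho)\dd y\le\int_D(1+\rho)\psi^2\dd y\le CY_D,\qquad Y_D:=\En_D+\int_D|G|^2\dd y .
\]
On $D\cap\{|\psi|<1\}$ we have $\ell|z-\bar z|<M$. Let $\mathcal N=\{y\in\Sigma\colon\ell|z|<2M\}$. There are two cases.
\begin{itemize}
\item If $\ell|\bar z|\ge M$, then $\sgn z=\sgn\bar z$ on $D\cap\{|\psi|<1\}$. By \eqref{meanzero}, $|\int_D\sgn(z)w^2\mu|\le CY_D$.
\item If $\ell|\bar z|<M$, then $D\cap\{|\psi|<1\}\subset\mathcal N$. Hence $1=\int_D\rho\le\int_{D\cap\mathcal N}\rho+CY_D$, while $|\int_D\sgn(z)w^2\mu|\le C$.
\end{itemize}
Summing over the cells, we find that the left-hand side of \eqref{claim} is at most $C(\En+\int_\Sigma|G|^2+\int_{\mathcal N}\rho)$.

To bound the last integral we use \eqref{calibration} with $\Theta(z)=T(\ell z/(2M))$. Since $w\ge\frac12$ on $\mathcal N$ and $|X|^2\le C\rho$,
\[
4MHr^{n-1}=\int_{\mathcal N}(w\rho+X\cdot G)\dd y\ge\frac14\int_{\mathcal N}\rho\dd y-C\int_\Sigma|G|^2\dd y .
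\]
This proves \eqref{claim}. Inserting \eqref{parts} in \eqref{basic}, we arrive at
\[
\En\ge2Hr^{n-1}-\frac C{\ell^2}(\En+r^{n-1})+\frac1\ell\Big(\frac\kappa2-\frac C\ell\Big)\int_\Sigma|G|^2\dd y .
\]
For $\ell\ge\ell_0(n,c_3,c_4,\kappa)$ the last term is nonnegative, and we conclude as in Step 1. For $\ell\le\ell_0$ it suffices to enlarge $C$.

\step3 optimality of $\ell^{-2}$.

Let $h(y,\cdot)$ be a quadratic form. Suppose first that $\rho=1$ a.e. Then \eqref{A:convex} with $t=\sqrt{h(y,p)}$ gives $X\cdot p\le\sqrt{h(y,p)}$. Since $\Div X=0$, \eqref{Psihom} yields $\Psi_\hom(\nu)\ge\langle X\rangle\cdot\nu=H$. By Theorem \ref{thm:ell}$(i)$, $g^\ell_\hom(\nu)$ is then independent of $\ell$.

Otherwise there is a smooth periodic $\psi$ with $\langle\psi(1-\rho)\rangle=1$. We apply Lemma \ref{lem:average} to the function $\nu\cdot y+\phi=HU$, with $\gamma=\lambda t$ and $\lambda=(1+s\psi)/H$ for small $s>0$. In \eqref{Ilambda} the term linear in $t$ integrates to zero, so
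\[
g^\ell_\hom(\nu)\le\Big\langle\frac1\lambda+\lambda H^2\rho+\frac{\ell^2}{2\lambda^3}h(\cdot,\nabla\lambda)\Big\rangle\le2H-Hs+C_\psi\ell^2s^2 .
\]
Choosing $s$ as a small multiple of $\ell^{-2}$ gives $g_\hom^\ell(\nu)\le2H-c\ell^{-2}$.

\step4 optimality of $\ell^{-1}$.

Let $h(y,p)=J(y_1)^2\max_i|p_i|^2$, where $J$ is smooth, positive, periodic, and nonconstant, with $|J'|\le1$ and $\langle J^2\rangle=1$. Then $\langle J\rangle<1$. Moreover $h_\hom(e_n)=1$, by \eqref{cell} and Jensen's Inequality in $y_n$.

We apply Lemma \ref{lem:average} with $U=y_n$ and with $\gamma$ defined implicitly by
\[
t=\gamma+(J(y_1)-1)T(\gamma).
\]
Then $\partial_{y_1}\gamma=-J'T(\gamma)\partial_t\gamma$, and therefore $h(y,\partial_t\gamma\,e_n+\nabla_y\gamma)=J^2(\partial_t\gamma)^2$. Also, $\partial_t\gamma=1/J$ where $|\gamma|<1$, and $\partial_t\gamma=1$ where $|\gamma|>1$. Using $\gamma$ as the variable of integration, we find $I=2J(1-e^{-2/\ell})+(1+J^2)e^{-2/\ell}$. Hence
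\[
g_\hom^\ell(e_n)\le2-2(1-\langle J\rangle)(1-e^{-2/\ell})\le g_\hom^\infty(e_n)-c\ell^{-1}.\qedhere
\]
\end{proof}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We collect here the properties of the corrector used in Section \ref{sec:rates}. Its gradient need not be bounded, and \eqref{A:trace} serves as a substitute.

\begin{lemma}\label{lem:corrector}
Let $h$ be periodic, $\nu\in\Sph^{n-1}$, and $H=\sqrt{h_\hom(\nu)}$. Let $\kappa\ge0$ be such that $h^{**}(y,\cdot)-\kappa|\cdot|^2$ is convex for all $y$. Let $\phi$ be a minimiser in \eqref{cell} for $p=\nu$ with $\langle\phi\rangle=0$, and set
\[
U=(\nu\cdot y+\phi)/H,\qquad\rho=h^{**}(y,\nabla U).
\]
Then $\langle\rho\rangle=1$, and the following statements hold with $C=C(n,c_3,c_4)$.
\begin{enumerate}[label=$(\roman*)$]
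\item There is a periodic $X\in L^2_\loc(\R^n;\R^n)$ with $\Div X=0$, $X\cdot\nabla U=\rho$, $\langle X\rangle\cdot\nu=H$, and $|X|^2+|\nabla U|^2\le C\rho$. For a.e.\ $y$, all $p\in\R^n$, and all $t\ge0$,
\begin{equation}\label{A:convex}
h(y,p)\ge2tX\cdot p-t^2\rho+\kappa|p-t\nabla U|^2 .
\end{equation}
\item We have $\|\phi\|_{L^\infty}\le C$. For every cell $D$ and every $\psi\in W^{1,2}(D)$ with mean zero,
\begin{equation}\label{A:trace}
\int_D(1+\rho)\psi^2\dd y\le C\int_D|\nabla\psi|^2\dd y .
\end{equation}
\item There is a periodic vector field $b$ with
\begin{equation}\label{A:b}
\Div b=\rho-1,\qquad|b|^2\le C(1+\rho),\qquad\langle b\cdot\nabla U\rangle=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The envelope $h^{**}\le h$ satisfies \ref{h1} and \ref{h3}, so $\langle\rho\rangle=1$.

$(i)$ The functional $V\mapsto\langle h^{**}(\cdot,V)\rangle$ is convex and continuous on $L^2(Q;\R^n)$. By minimality, its subdifferential at $\nabla U$ contains an element $2X$ orthogonal to the gradients of periodic functions \cite{ET}. Thus the periodic extension of $X$ is divergence free, and $2X\in\partial h^{**}(y,\nabla U)$ a.e. Hence
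\begin{equation}\label{A:sub}
h^{**}(y,p)\ge\rho+2X\cdot(p-\nabla U)+\kappa|p-\nabla U|^2 .
\end{equation}
Taking $p=s\nabla U$ with $s\to1^\pm$ gives $X\cdot\nabla U=\rho$, and averaging gives $\langle X\rangle\cdot\nu=H$. Now \eqref{A:sub} implies \eqref{A:convex} for $t=1$. The general case follows by homogeneity and continuity. The choice $t=1$, $p=X/c_4$ shows that $|X|^2\le c_4\rho$, while $c_3|\nabla U|^2\le\rho$ by \ref{h1}.

$(ii)$ By \eqref{A:sub} and $\Div X=0$, the function $U$ is a local minimiser of $\int h^{**}(y,\nabla U)\dd y$ in $\R^n$. De Giorgi's theorem for minimisers \cite{GG} gives $\|\phi\|_{C^{0,\alpha}}\le C$ for some $\alpha=\alpha(n,c_3,c_4)\in(0,1)$. For $\psi\in C_c^\infty(\R^n)$ we test $\Div X=0$ with $(U-c)\psi^2$, where $c$ is a value of $U$ on $\operatorname{supp}\psi$. This gives $\int\rho\psi^2=-2\int(U-c)\psi X\cdot\nabla\psi$, and therefore
\begin{equation}\label{A:cacc}
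\int\rho\psi^2\dd y\le C\big(\osc_{\operatorname{supp}\psi}U\big)^2\int|\nabla\psi|^2\dd y .
\end{equation}
Estimate \eqref{A:trace} follows by density, Sobolev extension, and the Poincar\'e Inequality.

$(iii)$ For balls $B_t$ of radius $t\le1$, \eqref{A:cacc} gives $\int_{B_t}\rho\le Ct^{n-2+2\alpha}$, whence $\int_{B_t}|X|\le Ct^{n-1+\alpha}$. Let $\zeta$ be a periodic solution of $\Delta\zeta=X\cdot\nu/H-1$. The gradient of the Green function of the torus is bounded by $C|y|^{1-n}$ on $Q$. Summing over dyadic annuli, we get $|\nabla\zeta|\le C\sum_{k\ge0}2^{-k\alpha}\le C$. The field $b_0=\nabla\zeta+\phi X/H$ satisfies $\Div b_0=X\cdot\nabla U-1=\rho-1$ and $|b_0|^2\le C(1+\rho)$. We take $b=b_0-\langle b_0\cdot\nabla U\rangle X$.
\end{proof}

\end{document}
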